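\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rig}{\operatorname{Rig}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{How hard is rigidity in a normed space?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 52A21, 68Q17}
\keywords{bar-joint framework, local rigidity, normed spaces, existential theory of the reals}

\begin{abstract}
Deciding whether a bar-joint framework in Euclidean space is locally rigid is known to be hard, and Dewar, Hewetson and Nixon suggested that the same should be true in almost all normed spaces. We prove this and identify the exceptions. In a $d$-dimensional normed space the problem is coNP-hard, unless the space is isometric to $\ell_\infty^d$, where it can be solved in polynomial time. We then show that the problem is $\forall\bR$-hard as soon as the norm has a non-zero second derivative at one point. In particular, it is $\forall\bR$-complete in $\ell_q^d$ for all $d\geq2$ and all rational $q\in(1,\infty)$. By contrast, it is coNP-complete when the unit ball is a rational polytope other than a parallelotope.
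\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two bars laid end to end in a straight line, with their outer ends nailed down, cannot move. No rank computation reveals this, since to first order the middle joint is free to slide sideways. Push one end inwards and the middle joint has to choose a side. Degenerate pieces of this kind make it difficult to tell whether a given bar-joint framework is \emph{locally rigid}, that is, whether every nearby framework with the same edge lengths is an isometric copy of it.

In Euclidean space the difficulty is well understood. Kempe \cite{Kem} showed how to calculate with linkages, and Abbott \cite{Abb} proved that local rigidity is coNP-hard. Schaefer \cite{Sch} showed that in the plane it is complete for the class $\forall\bR$, and so is as hard as deciding whether a system of polynomial equations has no real solution (see also \cite{ADD}).

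Does any of this depend on the metric? The rigidity theory of normed spaces, begun by Kitson and Power \cite{KP}, has dealt mainly with typical placements of a graph. Dewar, Hewetson and Nixon \cite[Section 2.2]{DHN} motivate that restriction by the expectation that Abbott's result holds in ``(almost all) normed spaces of dimension two and higher''. The closest result we know of is due to Dewar \cite{Dew25}, who proved that \emph{global} rigidity is hard for polyhedral norms. The Euclidean constructions do not carry over, since they use rotating rigid bodies and the quadratic form of the distance. In a general normed space rigid bodies cannot rotate, and the unit sphere may have corners and flat pieces.

In this article we settle the question for every finite dimensional real normed space. Section \ref{s:local} contains background material and shows that joints can always be nailed down. In Section \ref{s:mech} we confine the moving joints, approximately, to translates of a well chosen plane, and build mechanisms which copy, add and buckle. Our first main result says that local rigidity is coNP-hard in every space except $\ell_\infty^d$, where it reduces to the strong connectivity of $d$ digraphs (Theorem \ref{t:dichotomy}).

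Our second main result raises the lower bound to $\forall\bR$-hardness for norms with a point of non-zero curvature (Theorem \ref{t:curved}). Here we use an idea of Miltzow and Schmiermann \cite{MS}: at very small scales any curved constraint can stand in for squaring. Finally, we prove matching upper bounds. Norms whose unit ball is a rational polytope, or a non-polyhedral semialgebraic set, fall into three classes, for which the problem is polynomial, coNP-complete and $\forall\bR$-complete respectively (Theorem \ref{t:trichotomy}).

\section{Local rigidity}\label{s:local}
Let $X$ be a real normed space of finite dimension $d$. For $x\neq0$ let $\partial(x)$ be the compact convex set of functionals $f\in X^*$ of norm one with $f(x)=\|x\|$. The point $x$ is \emph{smooth} if $\partial(x)$ has a single element, which is then denoted $\varphi_x$. We write $\A$ for the set of smooth points $x$ for which there is a quadratic form $Q_x$, necessarily positive semidefinite, with
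\[\|x+u\|=\|x\|+\varphi_x(u)+Q_x(u)+o(\|u\|^2).\]
The first three of the following facts are elementary, and the fourth is Alexandrov's theorem \cite[Section 6.4]{EG}.

\begin{lemma}\label{l:facts}
\begin{enumerate}[(i)]
\item If $f\in\partial(y)$ and $f'\in\partial(y')$ then $f'(y-y')\leq\|y\|-\|y'\|\leq f(y-y')$.
\item If $x_n\to x\neq0$ and $f_n\in\partial(x_n)$ then every limit point of $(f_n)$ lies in $\partial(x)$.
\item If $D$ is a dense set of smooth points then $\|u\|=\sup_{x\in D}\varphi_x(u)$ for all $u\in X$. In particular, these functionals span $X^*$.
\item Almost every point of $X$ lies in $\A$.
\end{enumerate}
\end{lemma}

By (i) and (ii), the norm is \emph{strictly differentiable} at each smooth point $x$. This means that $\|y\|-\|y'\|=\varphi_x(y-y')+o(\|y-y'\|)$ as $y,y'\to x$. The inverse and implicit function theorems hold for maps which are strictly differentiable at the base point, and they produce maps with the same property \cite[Chapter 1]{DR}.

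\subsection{Frameworks}
A \emph{framework} $(G,p)$ in $X$ consists of a finite simple graph $G=(V,E)$ and a \emph{placement} $p\in X^V$ with $p_v\neq p_w$ for all $vw\in E$. Vertices and edges are also called joints and bars. Note that non-adjacent joints may coincide. A placement $p'$ is \emph{equivalent} to $p$ if $\|p'_v-p'_w\|=\|p_v-p_w\|$ for all $vw\in E$, and \emph{congruent} to $p$ if $p'=g\circ p$ for an isometry $g$ of $X$. Isometries are affine, by the Mazur--Ulam theorem. The framework is \emph{locally rigid} if every equivalent placement in some neighbourhood of $p$ is congruent to $p$.

A framework is \emph{well-positioned} if $p_v-p_w$ is smooth for all $vw\in E$. In this case an \emph{infinitesimal flex} is a vector $u\in X^V$ with $\varphi_{p_v-p_w}(u_v-u_w)=0$ for all $vw\in E$. It is \emph{trivial} if $u_v=Ap_v+b$ for all $v$, where $b\in X$ and $A$ lies in the Lie algebra $\mathfrak g$ of the group of linear isometries of $X$.

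\begin{proposition}[{\cite[Theorem 3.9]{Dew22}}]\label{p:inf}
A well-positioned framework whose infinitesimal flexes are all trivial is locally rigid.
\end{proposition}

\subsection{The decision problem}
Let $S$ be a finite subset of $X$, or let $S=\bQ^d$ if $X$ is $\bR^d$ with some norm. We denote by $\Rig(X,S)$ the problem of deciding, for a given graph $G$ and placement $p\in S^V$, whether $(G,p)$ is locally rigid in $X$. Both $X$ and $S$ are fixed. When $S$ is finite an instance is just a vertex-labelled graph, so the problem makes sense for every norm.

The class $\exists\bR$ consists of the problems which reduce in polynomial time to deciding the truth of an existential sentence over the ordered field $\bR$. The class $\forall\bR$ consists of their complements, and it contains coNP.

\subsection{Pinned frameworks}
A \emph{pinned framework} is a framework $(G,p)$ in which some joints are declared to be pinned. A \emph{motion} is a vector $u\in X^V$ which vanishes at the pinned joints and for which $p+u$ is equivalent to $p$. The pinned framework is \emph{flexible} if it has arbitrarily small non-zero motions. To dispense with pins we need something rigid to attach them to. For a finite set $Y\subset X$, let $K_Y$ be the framework with a joint at each point of $Y$ and a bar between each pair.

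\begin{proposition}\label{p:ground}
Every finite set $S_0\subset X$ is contained in a finite, affinely spanning set $S_1$ for which $K_{S_1}$ is locally rigid.
\end{proposition}

\begin{proof}
Let $\Omega$ be an open Euclidean ball containing $S_0$. Say that points $y_1,\ldots,y_d\neq x$ \emph{anchor} $x$ if $f_1,\ldots,f_d$ are linearly independent whenever $f_i\in\partial(x-y_i)$ for each $i$. By Lemma \ref{l:facts}(ii) this is an open condition on $(x,y_1,\ldots,y_d)$. If $x\in\overline\Omega$ then almost every line through $x$ meets $\Omega$, and so, by Lemma \ref{l:facts}(iii), $x$ is anchored by points of $\Omega$. By compactness there is a finite set $Y_0\subset\Omega$ which contains anchors for every point of $\overline\Omega$. After enlarging and perturbing $Y_0$, we may assume that it is affinely spanning and that $K_{Y_0}$ is well-positioned.

Consider the finite sets $Y$ with $Y_0\subseteq Y\subset\Omega$ for which $K_Y$ is well-positioned. An infinitesimal flex of any such $K_Y$ is determined by its restriction to $Y_0$. Choose $Y$ so that the space of infinitesimal flexes has the least possible dimension, and let $u$ belong to this space. We claim that $u$ is trivial.

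For almost all $(x,x')\in\Omega^2$ the framework $K_{Y\cup\{x,x'\}}$ is well-positioned. Restricting its infinitesimal flexes to $Y$ is injective, and hence bijective by the choice of $Y$. Thus $u$ extends to it. The value $U(x)$ of the extension at $x$ is determined by the anchors of $x$, and Lemma \ref{l:facts}(ii) and compactness show that $U$ is bounded and measurable. For almost all $x,x'\in\Omega$ and all $y\in Y$ we have
\begin{equation}\label{e:U}
\varphi_{x'-x}(U(x')-U(x))=0,\qquad \varphi_{x-y}(U(x)-u_y)=0.
\end{equation}
Let $U_\epsilon$ be a mollification of $U$, defined on a slightly smaller ball. By Fubini's theorem, for almost every $\xi\in X$ the identity $\varphi_\xi(U_\epsilon(x+\xi)-U_\epsilon(x))=0$ holds wherever it is defined. By continuity it holds for every smooth $\xi$. Replacing $\xi$ by $t\xi$ and letting $t\to0$, we see that $A=DU_\epsilon(x)$ satisfies $\varphi_\xi(A\xi)=0$ for all smooth $\xi$. For almost every $\xi$, the locally Lipschitz function $t\mapsto\|e^{tA}\xi\|$ therefore has derivative zero almost everywhere. Thus each $e^{tA}$ is an isometry and $A\in\mathfrak g$.

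The linear isometries form a compact group, so they preserve an inner product, with respect to which the elements of $\mathfrak g$ are skew-symmetric. A smooth vector field on a ball whose derivative is everywhere skew-symmetric is affine. Letting $\epsilon\to0$ we obtain $U(x)=Ax+b$ almost everywhere, with $A\in\mathfrak g$. The second equation in \eqref{e:U} now gives $\varphi_{x-y}(Ay+b-u_y)=0$ for almost all $x\in\Omega$, and so $u_y=Ay+b$. This proves the claim, and $K_Y$ is locally rigid by Proposition \ref{p:inf}.

Put $S_1=Y\cup S_0$ and consider a nearby equivalent placement of $K_{S_1}$. After applying an isometry, which is close to the identity because $Y$ is affinely spanning, we may assume that it fixes $Y$. Suppose it moves $x\in S_0$ to $x+w$, and let $y_1,\ldots,y_d\in Y$ anchor $x$. The convex function $t\mapsto\|x-y_i+tw\|$ takes the same value at $0$ and $1$, so $f_i(w)=0$ for some $t_i\in(0,1)$ and some $f_i\in\partial(x-y_i+t_iw)$. For small $w$ these functionals are independent, and so $w=0$.
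\end{proof}

\begin{corollary}\label{c:unpin}
Let $S_0$ and $S_1$ be as above, and let $(G,p)$ be a pinned framework with joints in $S_0$. Identify each pinned joint with the joint of $K_{S_1}$ at the same point, deleting any repeated bars. The resulting framework is locally rigid if and only if $(G,p)$ is not flexible.
\end{corollary}

\begin{proof}
Every nearby equivalent placement can be made to fix $S_1$ by applying an isometry close to the identity, and it is then given by a small motion of $(G,p)$. The only isometry which fixes $S_1$ pointwise is the identity.
\end{proof}

\section{Mechanisms}\label{s:mech}
In this section we build pinned frameworks which calculate with their own displacements. Only small motions are considered. The symbols $O$ and $o$ refer to a fixed framework whose motion tends to zero.

\subsection{Choosing a plane}

\begin{definition}
A \emph{frame} is a list $x_0,x_1,\ldots,x_d\in\A$ such that, writing $\varphi_i=\varphi_{x_i}$, the functionals $\varphi_1,\ldots,\varphi_d$ form a basis of $X^*$ and the dual basis $e_1,\ldots,e_d$ of $X$ satisfies $\varphi_0(e_1)\neq0$ and $\varphi_0(e_2)\neq0$. A point $z\neq0$ is \emph{transversal} to the frame if $f(e_1)>0$ for all $f\in\partial(z)$.
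\end{definition}

The transversal points form an open cone which contains $x_1$. If $z$ is transversal then the equation
\[\|z+\beta e_2-h(\beta)e_1\|=\|z\|\]
defines a convex function $h$ near $0$, with $h(0)=0$.

\begin{lemma}\label{l:plane}
If $X$ is not isometric to $\ell_\infty^d$ then there are a frame, a transversal point $z$ and a constant $\gamma>0$ such that $h(\beta)+h(-\beta)\geq\gamma\beta^2$ for all small $\beta$.
\end{lemma}

\begin{proof}
Choose $x_1,\ldots,x_d\in\A$ so that $\varphi_1,\ldots,\varphi_d$ is a basis. If every $\varphi_x$ with $x\in\A$ were equal to some $\pm\varphi_i$ then Lemma \ref{l:facts}(iii) would give $\|u\|=\max_i|\varphi_i(u)|$ for all $u$. Hence some $\varphi_{x_0}$ is non-zero on two of the $e_i$, and after relabelling we have a frame.

Let $\Pi$ be the plane spanned by $e_1$ and $e_2$, and let $B$ be its intersection with the unit ball. The functionals $\varphi_0,\varphi_1,\varphi_2$ are pairwise independent on $\Pi$. Permuting $x_0,x_1,x_2$ therefore gives frames with the same plane $\Pi$ and with three different lines $\bR e_1$. So we may assume that $B$ is not a parallelogram with a side parallel to $e_1$. Let $\pm F$ be the sets in which $B$ meets its two supporting lines parallel to $e_1$. Then the convex hull $P$ of $F\cup-F$ is not all of $B$.

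Give $\Pi$ the inner product for which $e_1,e_2$ are orthonormal, with norm $|\cdot|$. Some Euclidean disc contains $P$ but not $B$. Let $m$ be its centre and let $z$ be a point of $B$ farthest from $m$. Then $\|z\|=1$ and $z\notin\pm F$, so no $f\in\partial(z)$ vanishes on $e_1$. Since $\partial(z)$ is convex, $z$ is transversal after replacing $(z,m)$ by $(-z,-m)$ if necessary.

Put $w_\pm=\pm\beta e_2-h(\pm\beta)e_1$. As $z+w_\pm\in B$ we have $|z+w_\pm-m|^2\leq|z-m|^2$. Adding these two inequalities gives
\[2\langle z-m,e_1\rangle\,(h(\beta)+h(-\beta))\geq|w_+|^2+|w_-|^2\geq2\beta^2.\]
Since $h(\beta)+h(-\beta)\geq0$ by convexity, the result follows.
\end{proof}

We say that $X$ is \emph{curved} if $Q_z\neq0$ for some $z\in\A$.

\begin{lemma}\label{l:curved}
If $X$ is curved then there is a frame with $Q_{x_1}(e_2)>0$.
\end{lemma}

\begin{proof}
Choose $x_1\in\A$ with $Q_{x_1}\neq0$, and then $x_2,\ldots,x_d\in\A$ so that $\varphi_1,\ldots,\varphi_d$ is a basis. The form $Q_{x_1}$ is positive semidefinite and vanishes at $x_1$, and $x_1,e_2,\ldots,e_d$ is a basis of $X$. After relabelling we therefore have $Q_{x_1}(e_2)>0$. Fix a small $t>0$. Then $\|x_1+te_2\|>\|x_1\|$, so by Lemma \ref{l:facts}(i) and (ii) every $f\in\partial(x_1+te_2)$ is positive on both $e_1$ and $e_2$. Any $x_0\in\A$ sufficiently close to $x_1+te_2$ completes the frame.
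\end{proof}

\subsection{Sliders and links}
Fix a frame and put $\mu=\varphi_0(e_2)/\varphi_0(e_1)\neq0$. The map $\Xi(u)=(\|x_i+u\|-\|x_i\|)_{i=1}^d$ is invertible near $0$. Define $\sigma(\alpha,\beta)=\Xi^{-1}(\alpha,\beta,0,\ldots,0)$. Then $\sigma$ is strictly differentiable at $0$ and, since each $x_i$ lies in $\A$,
\begin{equation}\label{e:sigma}
\sigma(\alpha,\beta)=\alpha e_1+\beta e_2+O(\alpha^2+\beta^2).
\end{equation}

\begin{definition}
A \emph{planar joint} at $y\in X$ is a joint at $y$ with bars to pinned joints at $y-x_3,\ldots,y-x_d$. These bars allow exactly the displacements $\sigma(\alpha,\beta)$. A \emph{slider} is a planar joint with a further bar to a pinned joint at $y-x_2$. Its displacement is $\sigma(a,0)$ for some $a\in\bR$, called its \emph{value}. A \emph{register} is a slider at the origin.
\end{definition}

\begin{lemma}\label{l:mono}
Let $x$ be transversal and let $c=\frac12\min\{f(e_1):f\in\partial(x)\}$. For small $y\in X$ and $\beta\in\bR$, the function
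\[\Phi(\alpha)=\|x+y+\sigma(\alpha,\beta)\|-\|x\|\]
has exactly one small zero $\alpha_0$. It depends continuously on $(y,\beta)$, and $|\alpha-\alpha_0|\leq|\Phi(\alpha)|/c$ for all small $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha>\alpha'$ and $f\in\partial(x+y+\sigma(\alpha',\beta))$. By Lemma \ref{l:facts}(i) and (ii) and the strict differentiability of $\sigma$,
\[\Phi(\alpha)-\Phi(\alpha')\geq f(\sigma(\alpha,\beta)-\sigma(\alpha',\beta))\geq c(\alpha-\alpha')\]
when all the variables are small. Since $\Phi$ is jointly continuous and vanishes when $y$, $\alpha$ and $\beta$ do, the lemma follows.
\end{proof}

To \emph{link} two sliders at $y$ and $y'$, add a third slider at $y-Lx_1$ and join it to both of them. Here $L$ is a positive integer so large that $y'-y+Lx_1$ is transversal. Each new bar imposes an equation $\|x+\sigma(a,0)-\sigma(a',0)\|=\|x\|$ with $x$ transversal. By Lemma \ref{l:mono} this holds if and only if $a=a'$. Thus a link forces the two values to be exactly equal, and imposes nothing else.

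\subsection{The adder}

\begin{proposition}\label{p:adder}
There is a pinned framework with three distinguished registers, whose values we denote by $a,b,c$, with the following property. Any small values of two of these registers extend to a unique small motion. This motion has size $O(|a|+|b|)$ and satisfies $c=a+b+o(|a|+|b|)$.
\end{proposition}

\begin{proof}
Take planar joints $v$ at $0$ and $v'$ at $x_2$, with displacements $\sigma(\alpha,\beta)$ and $\sigma(\alpha',\beta')$, and join them by a bar. Join $v$ to a slider at $-x_1$ with value $a$ and to a slider at $-x_0$ with value $c$. Join $v'$ to a pinned joint at $x_2-x_1$ and to a slider at $x_2-x_0$ with value $b$. These five bars impose equations which are strictly differentiable at zero, with linearisations
\[\beta=\beta',\qquad a=\alpha,\qquad c=\alpha+\mu\beta,\qquad\alpha'=0,\qquad b=\alpha'+\mu\beta'.\]
The linear system gives $c=a+b$, and it has a unique solution once any two of $a,b,c$ are specified. Now apply the implicit function theorem, and link each of the three sliders to a new register.
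\end{proof}

\subsection{The toggle}
Our only non-linear mechanism is the pair of collinear bars from the introduction.

\begin{proposition}\label{p:toggle}
Take the frame from Lemma \ref{l:plane} or from Lemma \ref{l:curved}. There is a pinned framework with two distinguished registers, and an even convex function $H$ defined near $0$ with $H(0)=0$ and $H>0$ elsewhere, such that the following hold.
\begin{enumerate}[(i)]
\item The small motions form a continuous family with a real parameter $\tau$, and have size $O(|\tau|)$.
\item The first register has value $\tau+o(\tau)$.
\item The second register has value $-b(\tau)$, where $\frac12H(\tau)\leq b(\tau)\leq\frac32H(\tau)$.
\item For the frame from Lemma \ref{l:curved}, $b(\tau)=\kappa\tau^2+o(\tau^2)$ for some $\kappa>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case let $z$ be given by Lemma \ref{l:plane} and let $\rho>0$ be a number to be chosen below. In the second case let $z=x_1$ and $\rho=1$. Take planar joints $v$ at $0$ and $v'$ at $x_2$, with the same three bars at $v'$ as in the adder, and now write $a$ for the value of the slider at $x_2-x_0$. Join $v$ to a pinned joint at $-\rho z$ and to a slider at $\rho z$ with value $-b$. Link these two sliders to the first and second register respectively.

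If $v$ has displacement $u=\sigma(\alpha,\beta)$ then the two collinear bars impose
\begin{equation}\label{e:toggle}
\|\rho z+u\|=\|\rho z\|,\qquad\|\rho z-u+\sigma(-b,0)\|=\|\rho z\|.
\end{equation}
By Lemma \ref{l:mono} these equations determine first $\alpha$ and then $b$ as continuous functions of $\beta$, both of size $O(|\beta|)$. By the implicit function theorem, the three bars at $v'$ then determine the rest of the motion, and $a=\mu\beta+o(\beta)$. This gives (i) and (ii) with $\tau=\mu\beta$. It is enough to prove (iii) and (iv) with $\beta$ as the parameter.

In the first case put $h_\rho(\beta)=\rho h(\beta/\rho)$ and $H_\rho(\beta)=h_\rho(\beta)+h_\rho(-\beta)$. Then
\[\|\rho z\pm\beta e_2-h_\rho(\pm\beta)e_1\|=\|\rho z\|,\qquad h_\rho(\pm\beta)=O(|\beta|).\]
By \eqref{e:sigma}, the value $\alpha=-h_\rho(\beta)$ satisfies the first equation of \eqref{e:toggle} up to $O(\beta^2)$. Lemma \ref{l:mono} therefore gives $u=\beta e_2-h_\rho(\beta)e_1+O(\beta^2)$. Hence
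\[\rho z-u+\sigma(-H_\rho(\beta),0)=\rho z-\beta e_2-h_\rho(-\beta)e_1+O(\beta^2),\]
and a second application of Lemma \ref{l:mono} gives $b=H_\rho(\beta)+O(\beta^2)$. The range of $\beta$ in which these estimates hold depends on $\rho$. The implied constants do not: they depend only on \eqref{e:sigma}, on a Lipschitz constant for $h$ and on $\partial(\rho z)=\partial(z)$. Since $H_\rho(\beta)\geq\gamma\beta^2/\rho$, we obtain (iii) with $H=H_\rho$ by taking $\rho$ sufficiently small.

In the second case put $Q=Q_{x_1}$ and $w=\sigma(-b,0)$. Expanding the two equations \eqref{e:toggle} and adding them gives
\[\varphi_1(w)+Q(u)+Q(w-u)=o(\beta^2).\]
As $\varphi_1(w)=-b+O(b^2)$, it follows that $b=O(\beta^2)$. The first equation says that $\alpha=0$, so $u=\beta e_2+O(\beta^2)$ and $b=2Q(e_2)\beta^2+o(\beta^2)$. This gives (iv), and also (iii) with $H(\beta)=2Q(e_2)\beta^2$.
\end{proof}

\subsection{Circuits}
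A \emph{circuit} is a pinned framework built as follows. Begin with some \emph{input} registers, and write $\lambda$ for the largest modulus of their values. Then attach adders and toggles, by identifying their registers with existing ones, in steps of three kinds.
\begin{enumerate}[(a)]
\item A \emph{linear step} uses adders to compute a given integer linear combination of existing registers, by repeated addition and subtraction. The result appears in a new register with error $o(M)$, where $M$ is the largest modulus of the values being combined.
\item A \emph{toggle step} identifies an existing register with the first register of a new toggle. The second register is then available for later steps.
\item A \emph{test} ``$R\geq0$'', where $R$ is an integer linear combination of existing registers, computes $-R$ by a linear step. The result is identified with the second register of a new toggle, which is used for nothing else.
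\end{enumerate}
A \emph{run} is a small motion of the circuit with the toggles in (c) removed. It \emph{passes} a test if the computed value of $-R$ is at most zero.

\begin{lemma}\label{l:circuit}
All small input values extend to a run, and every run has size $O(\lambda)$. A circuit is flexible if and only if there are arbitrarily small runs with $\lambda\neq0$ which pass every test.
\end{lemma}

\begin{proof}
The first sentence follows by induction on the steps, using Proposition \ref{p:adder} for linear steps, and Proposition \ref{p:toggle}(i) and (ii) and the intermediate value theorem for toggle steps. The function $b$ is continuous, vanishes at $0$ and is positive elsewhere. So a small run extends to the toggle of a test exactly when it passes that test. The extension tends to zero with the run, and the zero run has only the zero extension.
\end{proof}

Since all registers are at the origin, the joints of all circuits lie in one finite set $S_0$. Let $S_1$ be given by Proposition \ref{p:ground}. By Corollary \ref{c:unpin}, deciding that a circuit is not flexible reduces in polynomial time to $\Rig(X,S_1)$.

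\section{Arbitrary norms}
We can now say exactly which spaces inherit Abbott's theorem.

\begin{theorem}\label{t:dichotomy}
Let $X$ be a real normed space of finite dimension $d$.
\begin{enumerate}[(i)]
\item If $X$ is not isometric to $\ell_\infty^d$ then $\Rig(X,S)$ is coNP-hard for some finite set $S\subset X$.
\item The problem $\Rig(\ell_\infty^d,S)$ can be solved in polynomial time, for every finite set $S$ and for $S=\bQ^d$.
\end{enumerate}
\end{theorem}

For the second part we need a description of local rigidity for polyhedral norms. Suppose that $\|x\|=\max_{f\in\F}f(x)$ for a finite set $\F\subset X^*$, and put $\F(x)=\{f\in\F:f(x)=\|x\|\}$.

\begin{lemma}\label{l:poly}
For such a norm, $(G,p)$ is locally rigid if and only if every solution $u\in X^V$ of
\begin{equation}\label{e:poly}
\max_{f\in\F(p_v-p_w)}f(u_v-u_w)=0\qquad(vw\in E)
\end{equation}
is constant.
\end{lemma}

\begin{proof}
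For small $u$, \eqref{e:poly} says precisely that $p+u$ is equivalent to $p$. If $u$ is a non-constant solution then so is $tu$ for $t>0$, and no two of the placements $p+tu$ are translates of each other. A polytope has finitely many linear symmetries, so only finitely many of these placements are congruent to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dichotomy}]
(i) Use the frame from Lemma \ref{l:plane}. Given a Boolean formula in $n$ variables, in conjunctive normal form with three literals in each clause, we construct a circuit which is flexible if and only if the formula is satisfiable. The inputs are $t,y_1,\ldots,y_n$. For an integer linear form $\ell$ in the inputs, we may compute $\ell$ by a linear step and apply a toggle step to the result. The parameter of this toggle is $\tau=\ell+o(\lambda)$, and we write $b[\ell]$ for $b(\tau)$. The tests are
\begin{align}
19t\pm y_i&\geq0&&(1\leq i\leq n),\label{e:box}\\
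b[y_i-jt]-b[3t]&\geq0&&(1\leq i\leq n,\ j=-6,\ldots,6),\label{e:gap}\\
19t+\epsilon_1y_{i_1}+\epsilon_2y_{i_2}+\epsilon_3y_{i_3}&\geq0&&\text{for each clause.}\label{e:clause}
\end{align}
In \eqref{e:clause}, $i_1,i_2,i_3$ index the variables of the clause, and $\epsilon_k$ is $-1$ if the $k$th literal is negated and $1$ otherwise. The size of the circuit is linear in that of the formula. When discussing a test \eqref{e:gap} we write $\tau$ and $\tau'$ for the parameters of the toggles which produce $b[y_i-jt]$ and $b[3t]$. Note that $H(\theta\tau)\leq|\theta|H(\tau)$ for $|\theta|\leq1$, by convexity.

Suppose the formula has a satisfying assignment. Take $t>0$ small, and put $y_i=18t$ for true variables and $y_i=-18t$ for false ones. The left hand sides of \eqref{e:box} and \eqref{e:clause} are at least $t$ and are computed with error $o(t)$, so these tests are passed. In \eqref{e:gap} we have $|\tau|\geq12t+o(t)$ and $\tau'=3t+o(t)$, so $|\tau|\geq\frac72|\tau'|$. Hence
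\[b(\tau)\geq\tfrac12H(\tau)\geq\tfrac74H(\tau')\geq\tfrac76b(\tau')>0.\]
The left hand side of \eqref{e:gap} is thus at least $b(\tau)/7$, and it is computed with error $o(b(\tau))$. Every test is passed, and the circuit is flexible by Lemma \ref{l:circuit}.

Conversely, suppose there is a sequence of runs tending to zero, with $\lambda\neq0$, which pass every test. Passing to a subsequence, we may assume that $(t,y)/\lambda$ converges to some $(T,Y)\neq0$. This limit satisfies \eqref{e:box} and \eqref{e:clause}, and in particular $T>0$. Suppose that $|Y_i-jT|<T$ for some $i$ and some $|j|\leq6$. Then there is $\theta<\frac13$ such that eventually $|\tau|\leq\theta|\tau'|$ and $\tau'\neq0$. It follows that
\[b(\tau)\leq\tfrac32\theta H(\tau')\leq3\theta\,b(\tau').\]
The left hand side of \eqref{e:gap} is then at most $-(1-3\theta)b(\tau')$ and is computed with error $o(b(\tau'))$. So this test is eventually failed, a contradiction. Hence $|Y_i|\geq7T$ for all $i$. Declare the $i$th variable to be true if $Y_i>0$. A clause with three false literals would give $19T-21T\geq0$ in \eqref{e:clause}, so the formula is satisfied.

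(ii) For $vw\in E$ let $J(vw)$ be the set of coordinates $k$ with $|p_v^k-p_w^k|=\|p_v-p_w\|_\infty$. Then \eqref{e:poly} reads
\[\max_{k\in J(vw)}\sgn(p_v^k-p_w^k)(u_v^k-u_w^k)=0\qquad(vw\in E).\]
Define a digraph $D_k$ on $V$ as follows. If $k\in J(vw)$ and $p_v^k>p_w^k$ then there is an arc from $v$ to $w$. If moreover $J(vw)=\{k\}$ then there is also an arc from $w$ to $v$. For any solution $u$, the coordinate $u^k$ is non-decreasing along the arcs of $D_k$. So if every $D_k$ is strongly connected then $u$ is constant. If some $D_k$ is not strongly connected then there is a non-empty proper subset of $V$ which no arc leaves. Taking $u^k$ to be its indicator function, and the other coordinates to be zero, gives a non-constant solution. By Lemma \ref{l:poly}, $(G,p)$ is locally rigid if and only if $D_1,\ldots,D_d$ are all strongly connected.
\end{proof}

\begin{remark}
For well-positioned frameworks the criterion in (ii) becomes the connectivity of the monochrome subgraphs, as in \cite{Kit,KP}. The set $S$ in (i) has to be adapted to the norm. For example, if the unit ball is a polygon with no vertex on a rational line then every rational framework is well-positioned, and \eqref{e:poly} is just a system of linear equations.
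\end{remark}

\section{Curved norms}
In a curved space the toggle squares its input, to leading order, and this gives a stronger lower bound.

\begin{theorem}\label{t:curved}
If $X$ is curved then $\Rig(X,S)$ is $\forall\bR$-hard for some finite set $S\subset X$.
\end{theorem}

Our circuits compute only approximately, so we need a hard problem which is insensitive to small errors. We obtain it from the following standard bound. Polynomials have integer coefficients, and their exponents are written in unary.

\begin{lemma}\label{l:bound}
There is a polynomial $N$ with the following property. Let $B\subseteq\bR^n$ be defined by a quantifier-free formula and let $g$ be a polynomial, of total length $L$. If $\inf_Bg>0$ then $\inf_Bg>2^{-2^{N(L)}}$.
\end{lemma}

\begin{proof}
By quantifier elimination \cite[Theorem 14.16]{BPR}, the set $g(B)$ is defined by univariate polynomials whose degrees and bit sizes are at most exponential in a polynomial in $L$. A finite infimum of $g(B)$ is a root of a non-zero polynomial in this list, and Cauchy's lower bound for non-zero roots applies.
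\end{proof}

\begin{lemma}\label{l:robust}
Consider systems of inequalities $F_1\geq0,\ldots,F_r\geq0$, where each $F_j$ is a linear or quadratic form with a bounded number of terms and bounded integer coefficients. It is $\exists\bR$-hard to distinguish systems which have a solution with all inequalities strict from systems whose only solution is zero.
\end{lemma}

\begin{proof}
It is $\exists\bR$-complete to decide whether a system of equations of the forms $y_i=1$, $y_i+y_j=y_k$ and $y_iy_j=1$ has a solution in $[\frac12,2]^n$ \cite{AAM}. Write such an instance, including the range of the variables, as a list of inequalities $g_j(y)\geq0$ of degree at most two. Suppose it has no solution. Then the infimum of $\epsilon$ over the pairs $(y,\epsilon)$ with $y\in[-3,3]^n$ and $g_j(y)+\epsilon\geq0$ for all $j$ is positive. By Lemma \ref{l:bound} it exceeds $2^{-2^N}$, where $N$ is a fixed polynomial in the size of the instance.

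Now consider the following homogeneous system in $t,y_1,\ldots,y_n,s_0,\ldots,s_N$, where the indices take all possible values:
\[3t\pm y_i\geq0,\quad s_k\geq0,\quad t-2s_k\geq0,\quad s_k^2-ts_{k+1}\geq0,\quad t^2g_j(y/t)+ts_N\geq0.\]
A solution $y$ of the instance gives a strict solution, with $t=1$, $s_0=\frac14$ and $s_{k+1}=\frac12s_k^2$. Conversely, a non-zero solution has $t>0$, and we may scale it so that $t=1$. Then $y\in[-3,3]^n$ and $s_N\leq2^{-2^N}$. So $g_j(y)\geq-2^{-2^N}$ for all $j$, and the instance has a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curved}]
Use the frame from Lemma \ref{l:curved}. Given a system as in Lemma \ref{l:robust}, we build a circuit with its variables as inputs and with one test for each inequality. A linear form $F_j$ is tested directly, and is computed with error $o(\lambda)$. If $F_j$ is quadratic then polarisation gives $4F_j=\sum_im_i\ell_i^2$, for boundedly many bounded integers $m_i$ and integer linear forms $\ell_i$. In this case we test $\sum_im_ib[\ell_i]\geq0$. By Proposition \ref{p:toggle}(iv), this quantity is computed as $4\kappa F_j+o(\lambda^2)$.

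If the system has a strict solution then its small positive multiples give runs which pass every test. Conversely, given arbitrarily small runs with $\lambda\neq0$ which pass every test, any limit point of the inputs divided by $\lambda$ is a non-zero solution of the system. The result now follows from Lemma \ref{l:circuit} and Corollary \ref{c:unpin}.
\end{proof}

\section{Semialgebraic norms}
In this final section $X$ is $\bR^d$ with some norm, and frameworks are given by rational coordinates. We first check that the lower bounds survive.

\begin{lemma}\label{l:rational}
Suppose that the norm is of class $C^2$ on a dense open set $W\subset\bR^d$. The set $S$ can be chosen inside $\bQ^d$,
\begin{enumerate}[(i)]
\item in Theorem \ref{t:dichotomy}(i), if the unit ball is a rational polytope, and
\item in Theorem \ref{t:curved}, if the Hessian of the norm is non-zero at some point of $W$.
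\end{enumerate}
\end{lemma}

\begin{proof}
The points $x_i$ in Lemmas \ref{l:plane} and \ref{l:curved} may be chosen from the dense set $W\cap\bQ^d\subseteq\A$. In case (i) the polygon $B$ in Lemma \ref{l:plane} is rational and $z$ is one of its vertices. We may take $\rho$ to be rational, and then $S_0\subset\bQ^d$. Finally, the set $Y$ in Proposition \ref{p:ground} can be perturbed to a rational set whose differences lie in $W$. By Lemma \ref{l:facts}(ii), a small perturbation preserves the anchors and does not increase the dimension of the space of infinitesimal flexes. The space of trivial flexes keeps its dimension, as $Y$ remains affinely spanning.
\end{proof}

We call a norm \emph{semialgebraic} if its unit ball is defined by a Boolean combination of polynomial inequalities with rational coefficients.

\begin{theorem}\label{t:trichotomy}
Let $X$ be $\bR^d$ with a semialgebraic norm. Then $\Rig(X,\bQ^d)$ is
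\begin{enumerate}[(i)]
\item solvable in polynomial time, if the unit ball is a rational parallelotope,
\item coNP-complete, if the unit ball is any other rational polytope, and
\item $\forall\bR$-complete, if the unit ball is not a polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This is Theorem \ref{t:dichotomy}(ii) after a rational change of basis.

(ii) Hardness follows from Theorem \ref{t:dichotomy}(i) and Lemma \ref{l:rational}. To certify that \eqref{e:poly} has a non-constant solution, specify for each edge a functional at which the maximum is attained, and specify $v,w,k$ with $u_v^k-u_w^k=1$. What remains is a rational linear feasibility problem. By Lemma \ref{l:poly} the problem is in coNP.

(iii) The norm is of class $C^2$ on a dense open semialgebraic set, which has finitely many components. If its Hessian vanished on this set then the norm would be the maximum of finitely many linear functionals. So hardness follows from Theorem \ref{t:curved} and Lemma \ref{l:rational}.

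For membership, let $B$ be the set of placements which are equivalent but not congruent to $p$. By Tarski's theorem, fixed quantifier-free formulae define both the relation $\|x\|=\|y\|$ and the congruence of two $k$-tuples of points, for each $k\leq d+1$. Choose a maximal affinely independent set of joints of $(G,p)$. A placement is congruent to $p$ exactly when it is congruent to $p$ on these joints and every other joint is the same affine combination of them as in $p$. Hence $B$ is defined by a quantifier-free formula of polynomial length. By Lemma \ref{l:bound}, $(G,p)$ fails to be locally rigid if and only if some $p'\in B$ has squared Euclidean distance at most $2^{-2^N}$ from $p$, where $N$ is polynomial in the size of the input. This number can be defined by $N$ successive squarings, so the failure of local rigidity is expressed by an existential sentence of polynomial length.
\end{proof}

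\begin{corollary}
Let $d\geq2$. The problem $\Rig(\ell_q^d,\bQ^d)$ is $\forall\bR$-hard for all $q\in(1,\infty)$, and is $\forall\bR$-complete if in addition $q$ is rational. It is coNP-complete for $q=1$ and $d\geq3$. It can be solved in polynomial time for $q=1$ and $d=2$, and for $q=\infty$.
\end{corollary}

\begin{proof}
For $q\in(1,\infty)$ the norm is of class $C^2$, with non-zero Hessian, away from the coordinate hyperplanes. It is semialgebraic when $q$ is rational. The unit ball of $\ell_1^d$ has $2^d$ facets, so it is a parallelotope only when $d=2$. Now apply Theorem \ref{t:curved}, Lemma \ref{l:rational} and Theorem \ref{t:trichotomy}.
\end{proof}

\end{document}
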